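\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\beta_{\rm cr}}
\newcommand{\ca}{{\rm cap}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Branching with competition in inhomogeneous media:\\
persistence only in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random walks on $\Z^d$ that branch in a bounded region and compete by
merging in pairs. The linear theory predicts a persistent population in every
dimension once the branching is super-critical. We prove that for $d\neq3$
arbitrarily weak competition makes the particle density tend to zero, whatever
the intensity of the branching. For $d=3$ the super-critical phase withstands
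weak competition, but the phase transition becomes discontinuous. By duality,
in the stepping stone model an allele favored only in a bounded region can
survive only in dimension three.
\end{abstract}

\section{Introduction}

Let particles perform independent simple random walks on $\Z^d$ with jump rate
one. A particle at $x$ splits in two at rate $\beta v(x)$, where $\beta>0$ and
the function $v\ge0$ has finite non-empty support $K$, called the source. The
particles also compete: any two of them that occupy the same site merge into
one at rate $\gamma$. Let $n_t(x)$ be the number of particles at $x$ at
time~$t$. We ask whether a bounded source can sustain a population. The system
will be called {\it persistent} if, starting from one particle,
\[
\liminf_{t\to\infty}\PP(n_t(y)>0)>0\qquad\text{for all } y\in\Z^d .
\]

The case $\gamma=0$ is well understood. It was studied by Albeverio, Bogachev
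and Yarovaya \cite{ABY} for a one-point source on the lattice, and by Koralov
\cite{Ko} for diffusions with a general compactly supported $v$. Finer
properties can be found in \cite{KM}, \cite{Bu}, \cite{MS}. The population can
grow exponentially exactly when $\beta>\bc$, where $\bc$ is the threshold above
which $\Delta+\beta v$ has a positive eigenvalue and $\Delta$ is the generator
of the walk. One has $\bc=0$ for $d\le2$. For $d\ge3$ the threshold is
positive, and at $\beta=\bc$ only finitely many particles are ever born
\cite[Theorem~6.2]{Ko}.

Exponential growth in a bounded region cannot last, so the super-critical phase
is normally read as predicting a population that settles at a positive density.
The logistic equation $\partial_tm=\Delta m+\beta vm-\frac\gamma2m^2$ supports
this reading: it has a positive steady state for all $\beta>\bc$, $\gamma>0$
and $d\ge1$. The same eigenvalue criterion is used in genetics for an allele
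favored in an environmental pocket \cite{Na}, \cite{Ba}. In fact, our system is
dual to the stepping stone model with selection $\beta v$ and genetic drift
$\gamma$, that is, to the stochastic Fisher--KPP equation (\ref{sde}) below. For
constant $v$ this pair of processes was analyzed in \cite{SU} and \cite{AS}.
Interacting particles with a localized source have been considered in the
physics literature \cite{CRL}, \cite{BH}, \cite{BKM}, but we know of no
rigorous result on the question above.

We will show that the prediction fails in every dimension except one. If
$d\ne3$, then for all $v$, $\beta$ and $\gamma>0$ we have $\EE n_t(y)\to0$,
uniformly in the initial configuration. For $d\ge4$ the total number of births
is even finite almost surely (Theorems~\ref{low} and~\ref{high}).

If $d=3$, the system is persistent for every $\beta>\bc$, provided that
$\gamma$ is small. It is also persistent for any given $\gamma$ if the source
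is large and strong enough (Theorem~\ref{three}).

The transition in dimension three differs in kind from the one without
competition. The probability of infinitely many births jumps from zero to a
positive value at a point $\bc(\gamma)>\bc$, and it is positive at that point
(Theorem~\ref{crit}).

The following heuristic guides the proofs. The source falls silent from time to
time and has to be restarted by a particle emitted earlier. A silence of age
$t$ ends at a rate of about $a/t$, and persistence requires silences of finite
mean length, that is, $a>1$. One finds that $a=1$ for $d=1$, that $a$ is a
universal constant less than one for $d=2$, and that $a=0$ for $d\ge4$. Only
for $d=3$ does $a$ depend on the parameters, and there it is of order
$1/\gamma$. The plane is the delicate case, since the known density
$\ln t/(\pi t)$ of coalescing walks \cite{BG} gives exactly the borderline
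value $a=1$. We gain the missing amount by a change of measure that takes
account of the spatial decay of the population. Duality and monotonicity are
used throughout, which is why we work on the lattice. We do not treat Brownian
particles.

This picture is analogous to one-dimensional percolation with connection
probabilities $a/|x-y|^2$. Counting long gaps, and deducing a jump from the
count, is an idea of Aizenman and Newman \cite{AN}. Multi-scale proofs of
percolation for that model are in \cite{NS} and \cite{MSV}. Our estimates on
merging use the pairing argument of Bramson and Griffeath \cite{BG} and an
inclusion-exclusion argument in the spirit of van den Berg and Kesten
\cite{BK}. The density profiles of Section~\ref{decay} agree with those
predicted in \cite{CRL} for a steady source.

\section{The particle system and its dual}

From now on $\gamma>0$. We write
$\Delta f(x)=\frac1{2d}\sum_{|y-x|=1}(f(y)-f(x))$ and $P_t=e^{t\Delta}$. The
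walk is denoted by $X$, its transition function by $p_t$, and
$G=\int_0^\infty p_t\,dt$ for $d\ge3$. We put $B_r=\{x:|x|\le r\}$,
$f(A)=\sum_{x\in A}f(x)$ and $\langle f,g\rangle=\sum_xf(x)g(x)$. Standard
random walk estimates \cite{LL} are used without comment. The constants $c,C$
may change from line to line.

Give each particle an independent random walk path, which continues after the
particle's death, and give each pair of particles a Poisson clock of rate
$\gamma$. A pair {\it collides} when its clock rings while the two paths are at
the same site. If both particles are alive at that moment, one of them dies.
The law of $n_t$ does not depend on which one, so we may assign priorities as
we like.

The usual coupling of jumps (cf.~\cite{AS}) gives two comparisons. The process
is {\it monotone} in the initial configuration. It is also {\it subadditive}:
the process started from $n+n'$ is dominated by the sum of independent
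processes started from $n$ and $n'$. For $\|n\|=\sum_xe^{-|x|}|n(x)|$ the
monotone coupling gives $\EE\|n_t-n_t'\|\le e^{Ct}\|n_0-n_0'\|$. Thus the
process extends, by increasing limits, to a Feller process on
$\{n:\|n\|<\infty\}$.

For a finite initial configuration, the density $m_t=\EE n_t$ satisfies
\begin{equation}\label{mean}
\partial_tm_t=\Delta m_t+\beta vm_t-\gamma\EE\binom{n_t}2
\le\Delta m_t+Cm_t-\frac\gamma2m_t^2 .
\end{equation}
Let $M(t,x)=\sup_n\EE_nn_t(x)$, where the supremum is over all initial
configurations. This function is non-increasing in $t$. By (\ref{mean}) and the
maximum principle, $M(t,x)\le C$ for $t\ge1$. In particular, every stationary
distribution has bounded density.

The dual process $w_t\in[0,1]^{\Z^d}$ is the unique solution \cite{SS} of
\begin{equation}\label{sde}
dw_t(x)=\big(\Delta w_t+\beta vw_t(1-w_t)\big)(x)\,dt
+\sqrt{\gamma w_t(x)(1-w_t(x))}\,dW_t(x),
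\end{equation}
where the $W(x)$ are independent Brownian motions. With
$(1-w)^n=\prod_x(1-w(x))^{n(x)}$, the duality of \cite{SU}, \cite{AS} states
that for finite $n$
\begin{equation}\label{dual}
\EE_w(1-w_t)^n=\EE_n(1-w)^{n_t}.
\end{equation}
It holds because the two generators agree on $(1-w)^n$. This is checked site by
site, so $v$ need not be constant. Letting $n\uparrow\infty$, or taking $n$ to
be one particle at $x$, we get
\begin{equation}\label{transfer}
\PP_w(w_t\not\equiv0)\le\langle w,M(t,\cdot)\rangle,\qquad
\EE_ww_t(x)\ge w(y)\PP_x(n_t(y)>0).
\end{equation}

A stationary distribution will be called non-trivial if it is not concentrated
on the empty configuration.

\begin{lemma}\label{stat}
If $M(t,x)\not\to0$ for some $x$, then there is a non-trivial stationary
distribution.
\end{lemma}

\proof Let $a=\lim_tM(t,x)>0$. By monotone convergence, for each $T\ge1$ there
is a finite initial configuration with $T^{-1}\int_T^{2T}m_t(x)dt\ge a/2$.
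Average the corresponding laws of $n_t$ over $t\in[T,2T]$. The averages are
tight, since their densities are uniformly bounded. Their limit points are
stationary by the Feller property. Integrating (\ref{mean}) shows that $n(x)$
has bounded second moments under the averages. Hence its mean is at least $a/2$
in the limit. \qed
\medskip

Fix a ball $B=B_{R_0}\supset K$ with $R_0$ an integer. Let $\Pi_T(n)$ be the
probability that the process started from $n$ has no particles in $B$ during
$[0,T]$.

\begin{lemma}\label{gap}
For a non-trivial stationary process, the event
$\mathcal A=\{n_0(B)>0,\ n_1(B)=0\}$ has positive probability, and
\begin{equation}\label{sumgap}
\sum_{T=0}^\infty\EE\big(\Pi_T(n_1)\,|\,\mathcal A\big)<\infty .
\end{equation}
\end{lemma}

\proof Any particle can reach $B$, so $\PP(n_0(B)>0)>0$. Given $n_0$, each
particle has, independently, a positive probability of not branching along its
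path during $[0,1]$ and of ending outside $B$. The complementary probabilities
are summable, so $\PP(\mathcal A)>0$. The events
\[
\{n_{N-T-1}(B)>0,\ \ n_t(B)=0\text{ for all }t\in[N-T,N]\},\qquad T=0,\dots,N-1,
\]
are disjoint and have probabilities $\EE(1_{\mathcal A}\Pi_T(n_1))$. Now let
$N\to\infty$. \qed
\medskip

For $d\ne3$ we will prove that $M(t,x)\to0$ by showing that (\ref{sumgap}) is
impossible.

\section{Decay of the stationary density}\label{decay}

For use in Section~\ref{critical}, in this section we also allow new particles
to immigrate at a finitely supported rate $\iota(x)\ge0$. Consider a stationary
process with density $m$. Let $\kappa(x)$ be the mean number of deaths at $x$
per unit time. Then $m$ is bounded, as before, and
\begin{equation}\label{balance}
\kappa=\Delta m+\beta vm+\iota .
\end{equation}
Let $\Gamma(\ell)$ equal $\ell$ for $d=1$, $\ln(2\ell)$ for $d=2$, and $1$ for
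$d\ge3$.

\begin{lemma}\label{pair}
Let $Q$ be a cube of side $\ell$ and $Q^*$ the concentric cube of side $3\ell$.
Then $m(Q)\le1+C\ell^d\Gamma(\ell)\kappa(Q^*)$, where $C=C(d,\gamma)$.
\end{lemma}

\proof Start two walks in $Q$. Let $Z$ count their collisions during
$[\ell^2/2,\ell^2]$ that occur before either walk leaves $Q^*$. At such times
the transition function of the walk killed outside $Q^*$ is at least
$c\ell^{-d}$ on $Q\times Q$. Hence $\EE Z\ge c\ell^{2-d}$. By the strong Markov
property,
\[
\EE Z\le\PP(Z\ge1)\Big(1+\gamma\int_0^{\ell^2}p_{2t}(0)dt\Big)
\le C\Gamma(\ell)\PP(Z\ge1).
\]
Arrange the particles that are in $Q$ at time zero into at least
$(n_0(Q)-1)/2$ disjoint pairs. In each pair with $Z\ge1$, at least one member
dies in $Q^*$ by time $\ell^2$. Therefore
$\ell^2\kappa(Q^*)\ge c\ell^{2-d}(m(Q)-1)/\Gamma(\ell)$. \qed

\begin{lemma}\label{profile}
Let $A_j=\{2^j\le|x|<2^{j+1}\}$ and $b_j=2^{j(d-2)}\Gamma(2^j)$. Then
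\[
\limsup_{j\to\infty}m(A_j)/b_j\le C(d,\gamma).
\]
If $d\ge4$, then $m(A_j)/b_j\to0$.
\end{lemma}

\proof Put $a_j=m(A_j)$ and $\kappa_j=\kappa(A_{j-1}\cup A_j\cup A_{j+1})$. Fix
$N>0$, which should be large if $d=1$. Cover $A_j$ by at most $CNb_j$ disjoint
cubes of side $\lfloor2^j(Nb_j)^{-1/d}\rfloor$. For large $j$ the tripled cubes
lie in $A_{j-1}\cup A_j\cup A_{j+1}$ and have bounded overlap. Lemma~\ref{pair}
then gives
\begin{equation}\label{aj}
a_j\le CNb_j+CN^{-1}4^j\kappa_j .
\end{equation}
Summing (\ref{balance}) against a smooth cutoff on the scale $2^j$ gives
$\kappa_j\le C4^{-j}\sum_{|i-j|\le2}a_i$ for large $j$. The sums
$\Sigma_k=\sum_ja_j2^{-(d+1)|j-k|}$ are finite because $m$ is bounded. By the
last two inequalities,
\[
\Sigma_k\le o(1)+CNb_k+CN^{-1}\Sigma_k\qquad\text{as }k\to\infty,
\]
with $C=C(d,\gamma)$. Taking $N$ large proves the first statement.

If $d=4$, another cutoff in (\ref{balance}) gives
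$\kappa(B_r)\le C+Cr^{-2}m(B_{2r})\le C$. Thus $\kappa_j\to0$, and (\ref{aj})
with $N$ arbitrarily small shows that $a_j/b_j\to0$.

If $d\ge5$, we use $m\le P_tm+G(\beta vm+\iota)$. Here $P_tm\to0$ pointwise,
since $m$ is bounded and $m(B_r)=o(r^d)$. Hence $m\le CG$ and
$a_j\le C4^j=o(b_j)$. \qed

\section{The recurrent case}

We begin with the line.

\begin{lemma}\label{line}
Let $d=1$. If $n(B)=0$ and $\sum_{x\ne0}n(x)|x|^{-1/2}<\infty$, then
$\Pi_T(n)\ge c(n)/T$ for $T\ge1$, where $c(n)>0$.
\end{lemma}

\proof The particles on the two sides of $B$ evolve independently until $B$ is
visited. So it suffices to show that non-branching particles started at points
$x_j\ge1$, with $\sum_jx_j^{-1/2}<\infty$, avoid the origin up to time $T$ with
probability at least $cT^{-1/2}$.

We may assume that $\sum_jx_j^{-1/2}$ is as small as we wish. Indeed, for any
$J$, there is a positive probability that during $[0,1]$ every path stays above
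$x_j/2$ and the first $J$ paths move far to the right.

By monotonicity we may add a particle $X_0$ that starts at $1$ and has the
highest priority. Let $\tau_j$ be the hitting time of the origin by the path
$X_j$. Let $F_j$ be the event that $\tau_j<\tau_0$ and that $X_j$ does not
collide with $X_0$ before $\tau_j$. A walk from $y$ avoids the origin for time
$T$ with probability at most $Cy/\sqrt T$. Hence the probability we want is at
least
\begin{equation}\label{shield}
\PP(\tau_0>2T)-\sum_j\PP(F_j,\ \tau_j\le T,\ \tau_0>2T)
\ge\frac1{\sqrt T}\Big(c-C\sum_j\EE(X_0(\tau_j);F_j)\Big).
\end{equation}

Let $h(y,x)$ be the probability that walks from $y$ and $x$ meet before either
of them hits the origin. This function is superharmonic for $x,y\ge1$ and
equals one on the diagonal. Therefore
\[
(\Delta_y+\Delta_x-\gamma1_{\{x=y\}})\big((y-x)_++\gamma^{-1}h(y,x)\big)\le0 .
\]
Optional stopping gives $\EE(X_0(\tau_j);F_j)\le h(1,x_j)/\gamma$. A meeting of
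the walks from $1$ and $x$ requires either $\tau_0>x$ or a meeting before time
$x$, so $h(1,x)\le Cx^{-1/2}$. Thus the bracket in (\ref{shield}) is positive.
\qed
\medskip

For $d=2$ we need two lemmas, which are proved in the Appendix. The first
provides the function used to change the measure.

\begin{lemma}\label{test}
Let $d=2$ and $C_0>0$. There are constants $b,b_1,t_0$, a smooth compactly
supported function $\Lambda:(0,\infty)\to[0,1]$, and a smooth function $\Phi>0$
on $(0,\infty)$, equal to a constant $\Phi_\infty$ near infinity, such that
\begin{equation}\label{margin}
\int_0^\infty\Lambda\Phi\,dz+C_0\Phi_\infty<1
\end{equation}
and the function
\[
H(t,x)=\frac{\Phi(z)}{\ln(t+\rho)-b_1},\qquad\rho=|x|^2+b,\quad z=\rho/t,
\]
has the following properties for $t\ge t_0$: $H>1$ on $B$, $0<H<1$ outside $B$,
and
\begin{equation}\label{super}
(\partial_t+\Delta)H\le2\Lambda(z)H/t .
\end{equation}
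\end{lemma}

The second gives the rate of merging with the sharp constant.

\begin{lemma}\label{sharp}
Let $d=2$ and $0<\eps<1/5$. There are constants $D,L$ with the following
property. Put
\[
s=\frac{Dt}{\ln t},\qquad\ell=\lceil L\sqrt s\,\rceil,\qquad
r=\frac{\sqrt t}{(\ln t)^{1/4}},\qquad N_*=\frac{L^2D}\pi .
\]
Fix $N$ and start $N$ independent walks anywhere in a square of side $\ell$.
For large $t$, the probability that some pair collides by time $s$, while no
walk moves farther than $r$ by time $s$, is at least
\[
\frac st\Big((1-\eps)\frac{N^2}{N_*}-\eps N\Big).
\]
\end{lemma}

\begin{lemma}\label{plane}
Let $d=2$. Let $n$ be a random configuration with bounded density such that
$n(B)=0$ and $\EE n(A_j)\le C(j+1)$ for all $j$. Then there is $a<1$ such that
$\EE\Pi_T(n)\ge T^{-a}$ for all large $T$.
\end{lemma}

\proof Choose $C_0$ so that
$\sum_{|x|\le T}\EE n(x)/\ln(2+|x|)\le C_0\ln T$ for $T\ge2$. Take $H$ from
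Lemma~\ref{test} and put $I=\int\Lambda\Phi\,dz$. Choose $\eps\in(0,1/5)$ so
that
\[
a'=(1+4\eps)I+C_0\Phi_\infty<1 .
\]
We start the process from $n$ at a large fixed time $t_0$ and run it until time
$T$. The probability that a path starting outside $B_T$ reaches $B$ by then is
at most $Ce^{-cT}$, so we discard these particles. Let $p$ be the probability
that the remaining system avoids $B$. It suffices to show that $p\ge cT^{-a'}$.

{\it Change of measure.} Let $\Psi=(1-H)_+$. Under a new measure
$\widehat\PP$, let the paths be independent and jump from $x$ to a neighbor $y$
at rate $\Psi(t,y)/(4\Psi(t,x))$. The clocks and the initial law are unchanged.
Then no particle enters $B$, and so none branches.

Let $\tau_i$ be the minimum of $T$ and the death time of particle $i$. Consider
the process that records each path only up to $\tau_i$. By Girsanov's formula,
on trajectories that avoid $B$,
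\[
\frac{d\PP}{d\widehat\PP}=\prod_i
\frac{\Psi(t_0,X_i(t_0))}{\Psi(\tau_i,X_i(\tau_i))}
\exp\int_{t_0}^{\tau_i}\frac{(\partial_t+\Delta)\Psi}\Psi(t,X_i(t))\,dt .
\]
We have $\Psi\ge1-H$, with equality outside $B$. So (\ref{super}) shows that
the integrand is at least $-V$, where $V=2\Lambda H/(t(1-H))$. Moreover,
$-\ln\Psi\ge H$. Jensen's inequality now gives
\begin{equation}\label{entropy}
-\ln p\le-\sum_{x\in B_T\setminus B}\EE n(x)\ln\Psi(t_0,x)
+\int_{t_0}^T\widehat\EE\langle n_t,V(t,\cdot)\rangle dt
-\widehat\EE\sum_{\rm deaths}H ,
\end{equation}
where in the last sum $H$ is evaluated at the time and place of each death in
$(t_0,T]$. Since $-\ln\Psi(t_0,x)\sim\Phi_\infty/(2\ln|x|)$ as $|x|\to\infty$,
the first term is at most $C+C_0\Phi_\infty\ln T$.

{\it Counting deaths.} Fix $t$ and use the notation of Lemma~\ref{sharp}. Tile
the lattice by squares $Q$ of side $\ell$. Let $\Lambda_Q$ and $H_Q$ be the
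maxima over $Q$ of $\Lambda(z)$ and $H(t,\cdot)$. We consider only the squares
with $\Lambda_Q>0$. Within distance $r$ of such a square, during $[t,t+s]$, we
have
\[
H=(1+o(1))H_Q=O(1/\ln t),\qquad(\partial_t+\Delta)H=O(1/(t\ln t)),
\]
uniformly as $t\to\infty$. Hence, for a fixed number of paths, the probability
in Lemma~\ref{sharp} changes by a factor $1+o(1)$ when $\PP$ is replaced by
$\widehat\PP$.

Let $N=n_t(Q)$. Let $Z_Q$ be the number of these $N$ particles that die during
$(t,t+s]$ within distance $r$ of $Q$. The event in Lemma~\ref{sharp} forces
such a death. Put $N_1=\lceil8N_*\rceil$. If $N\le N_1$, we apply the lemma and
the inequality
\[
(1-\eps)N^2/N_*-\eps N\ge(2+\eps)N-(1+4\eps)N_* .
\]
If $N>N_1$, we apply it to at least $N/(2N_1)$ disjoint groups of $N_1$
particles, noting that $(1-\eps)N_1^2/N_*-\eps N_1\ge6N_1$. Together the two
cases give
\[
\frac{2+\eps}t\,\widehat\EE n_t(Q)\le
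\frac{1+o(1)}s\,\widehat\EE Z_Q+(1+4\eps)\frac{N_*}t .
\]
We multiply this by $\Lambda_QH_Q$ and sum over $Q$. Note that
$\Lambda_Q\le1$, that $V\le(2+o(1))\Lambda_QH_Q/t$ on $Q$, and that
\[
N_*\sum_Q\Lambda_QH_Q\sim\frac{N_*\pi t}{\ell^2\ln t}\,I\longrightarrow I .
\]
Therefore, if $t_0$ is large enough, $t\ge t_0$ and $t+s(t)\le T$, then
\[
\widehat\EE\langle n_t,V(t,\cdot)\rangle\le
\frac1{s(t)}\,\widehat\EE\sum_{\text{deaths in }(t,\,t+s(t)]}H
+\frac{(1+4\eps)I}t .
\]
Now integrate in $t$. Since $s(t)$ is increasing, each death receives total
weight at most one. The times with $t+s(t)>T$ contribute $O(1)$ to the integral
in (\ref{entropy}). Indeed, they form an interval of length $O(T/\ln T)$ on
which $V=O(1/(T\ln T))$, and the mean number of particles is $O(\ln^2T)$. Thus
(\ref{entropy}) gives $-\ln p\le C+a'\ln T$. \qed

\begin{theorem}\label{low}
Let $d\le2$. For all $v$, $\beta$ and $\gamma>0$, we have $M(t,x)\to0$ as
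$t\to\infty$ for each $x$. In particular, there is no non-trivial stationary
distribution. If $\sum_xw_0(x)<\infty$, then almost surely the solution of
(\ref{sde}) vanishes identically after a finite time.
\end{theorem}

\proof Suppose that $M(t,x)\not\to0$, and take the stationary process given by
Lemma~\ref{stat}.

If $d=1$, Lemma~\ref{profile} shows that $n_1$ satisfies the assumptions of
Lemma~\ref{line} almost surely on $\mathcal A$. If $d=2$, the law of $n_1$
given $\mathcal A$ has density at most $m/\PP(\mathcal A)$, so
Lemma~\ref{plane} applies to it. In both cases the series (\ref{sumgap})
diverges, which is a contradiction.

A stationary density is at most $M(t,\cdot)$ for all $t$, so it vanishes. The
last statement follows from (\ref{transfer}), since the zero state is
absorbing. \qed

\section{The high-dimensional case}

For $d\ge3$ put $g=\beta Gv$ and $Y_t=\langle n_t,g\rangle$. By Jensen's
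inequality,
\begin{equation}\label{nobirth}
\PP_n(\text{no births})\ge
\prod_x\Big(\EE_xe^{-\beta\int_0^\infty v(X_t)dt}\Big)^{n(x)}
\ge e^{-\langle n,g\rangle}.
\end{equation}

\begin{theorem}\label{high}
Let $d\ge4$. For all $v$, $\beta$ and $\gamma>0$, the conclusions of
Theorem~\ref{low} hold. Moreover, for each finite initial configuration the
total number of births is finite almost surely.
\end{theorem}

\proof Suppose that there is a non-trivial stationary process, with density
$m$. Let $h_T(x)$ be the probability that a walk from $x$ hits $B$ by time $T$.
Then $h_T\le CG$, and $h_T(x)\le Ce^{-c|x|}$ for $|x|>T$. By
Lemma~\ref{profile}, $\langle m,h_T\rangle=o(\ln T)$. Outside $B$ the function
$h_T$ is bounded away from one, uniformly in $T$. So on $\mathcal A$ we have
\[
\Pi_T(n_1)\ge(1-h_T)^{n_1}\ge e^{-C\langle n_1,h_T\rangle}.
\]
Jensen's inequality gives $\EE(\Pi_T(n_1)|\mathcal A)\ge T^{-o(1)}$, contrary
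to (\ref{sumgap}). Thus $M(t,x)\to0$, and the other conclusions of
Theorem~\ref{low} follow as before.

Now fix a finite non-empty initial configuration. Let $N_T$ be the expected
number of births by time $T$. Let $I_k$ be the indicator of a birth during
$(k-1,k]$, and put $J_T=\sum_{k\le T}\EE I_k$.

We first compare $N_T$ with $J_T$. The number of deaths is at most the initial
number of particles plus the number of births. Since $n^2=2\binom n2+n$, this
gives $\int_0^T\EE n_t(K)^2dt\le C(1+N_T)$. By the Cauchy--Schwarz inequality,
\[
N_T^2\le C(1+N_T)\int_0^T\PP(n_t(K)>0)dt .
\]
When $K$ is occupied, a birth follows within unit time with probability at
least~$c$. So the last integral is at most $C(1+J_T)$. As $J_T\ge J_1>0$, we
obtain $1+N_T\le CJ_T$.

Consider a particle $i$ born at time $s_i$, with $s_i=0$ for the initial
particles. Let $u=k-s_i\ge0$. Since $g(x)\le C(1+|x|)^{-2}$, H\"older's
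inequality gives
\[
\EE\big(I_kg(X_i(k))|\mathcal F_{s_i}\big)\le
\big(\sup_xP_u(g^{3/2})(x)\big)^{2/3}\,\PP(I_k=1|\mathcal F_{s_i})^{1/3}
\le\frac{C\epsilon(u)}{1+u}.
\]
Here $\epsilon$ is a bounded deterministic function, and $\epsilon(u)\to0$
because $M(u,\cdot)\to0$ on $K$. Summing over $k$ and $i$, we obtain
$\sum_{k\le T}\EE(I_kY_k)\le J_T\,o(\ln T)$.

By (\ref{nobirth}), the probability that the last birth occurs in $(k-1,k]$ is
at least $\EE(I_ke^{-Y_k})$. Hence, by Jensen's inequality,
\[
1\ge\sum_{k\le T}\EE(I_ke^{-Y_k})\ge J_Te^{-o(\ln T)} .
\]
Thus $N_T\le T^{o(1)}$. The same estimate without the factor $I_k$ gives
\[
\sum_{k\le T}\EE Y_k\le C(1+N_T)\ln T=o(T).
\]
So $\liminf_k\EE Y_k=0$. By (\ref{nobirth}), the probability of a birth after
time $k$ is at most $\EE Y_k$, which completes the proof. \qed

\section{The three-dimensional case}

In this section and the next, $d=3$. By the Birman--Schwinger principle
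(cf.~\cite[Lemma~7.4]{Ko}), $1/\bc$ is the Perron eigenvalue of the matrix
$v(x)G(x-y)$, $x,y\in K$. So there is a function $f$, positive on $K$ and zero
elsewhere, with
\begin{equation}\label{BS}
\bc\,v\,Gf=f,\qquad f(K)=1 .
\end{equation}

We work with the dual process. If $u_r\ge0$ is a $C^1$ function of $r$ with
values in $\ell^1$, then by It\^o's formula the drift of
$Z_r=\exp(-\langle w_r,u_r\rangle)$ is at most
\begin{equation}\label{ito}
-Z_r\Big\langle w_r,\ \partial_ru+\Delta u+\beta v(1-w_r)u-\frac\gamma2u^2\Big\rangle .
\end{equation}
Fix $\beta_0$ and $\delta\in(0,1)$ with $(1-\delta)\beta_0>\bc$, and assume
that $\beta\ge\beta_0$. The constants $c_1,c_2,c_3$ below are positive and
absolute.

The first lemma shows that a mass of order $t$ within distance $\sqrt t$ is
likely to restart the source. Let $\sigma=\inf\{r:\max_Kw_r\ge\delta\}$.

\begin{lemma}\label{restart}
There are $t_*$ and $C'$, depending only on $v,\beta_0,\delta$, such that for
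$t\ge t_*$
\[
\PP_w(\sigma>t)\le\exp\Big(-\frac{c_1}\gamma
\Big(\frac{w(B_{\sqrt t})}t-\frac{C'}{\sqrt t}\Big)\Big).
\]
\end{lemma}

\proof Let $\alpha=a/(\gamma\sqrt t)$, where $a$ is a small absolute constant.
Let $U$ solve
\[
\partial_\tau U=\Delta U-\frac\gamma2U^2+\alpha f,\qquad U_0=0 .
\]
Then $0\le U\le\alpha Gf$. We have
$(Gf)^2\le\sum_yf(y)G(\cdot-y)^2$ and $P_s(G^2)(x)\le C/(1+s+|x|^2)$. Also,
\[
\int_0^t\frac{ds}{1+s+|x|^2}\le\min\big(C\sqrt t\,G(x),\ \ln(1+t)\big).
\]
So for $\tau\le t$ the Duhamel formula gives, with an absolute constant $C$,
\begin{equation}\label{Ulow}
\frac{U_\tau}\alpha\ge\int_0^\tau P_sf\,ds
-Ca\min\Big(Gf,\ \frac{\ln(1+t)}{\sqrt t}\Big).
\end{equation}
If $t\ge1$ and $K\subset B_{\sqrt t}$, then on $B_{\sqrt t}$ we have
$\int_0^tP_sf\,ds\ge cGf$ and $Gf\ge c/\sqrt t$, with $c$ absolute. Thus we can
fix $a$ so that $U_t\ge c_1/(\gamma t)$ on $B_{\sqrt t}$. By (\ref{BS}) and
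(\ref{Ulow}), there are $\tau_0$ and $t_*$, depending only on
$v,\beta_0,\delta$, such that
\[
(1-\delta)\beta_0vU_\tau\ge\alpha f\qquad\text{for }\tau_0\le\tau\le t,\quad t\ge t_* .
\]
Take $u_r=U_{t-r}$ in (\ref{ito}). Before time $\sigma$, the drift of $Z$ is
non-positive for $r\le t-\tau_0$, and it is at most $\alpha Z_r$ for the
remaining $r$. Since $Z_t=1$,
\[
\PP_w(\sigma>t)\le\EE Z_{t\wedge\sigma}\le
\exp(\alpha\tau_0-\langle w,U_t\rangle).
\]
This is the required bound. \qed
\medskip

Fix $\varphi:\Z^3\to[0,1]$ with finite non-empty support $K'$. Put
\[
e(x)=\PP_x(X_k\notin K'\text{ for }k=1,2,\dots),\qquad
q=\langle\varphi,e\rangle>0 .
\]
Call an integer $k$ {\it active} if $w_k\ge\varphi$. Call an integer $s\ge0$
{\it regular} if, for every integer $k\in[0,s)$, at least half of the integers
in $(k,s]$ are active. Let $t_j=16^j$, and for a given $s$ let
\[
D_j=\big\{w_{s+t_j}(B_{\sqrt{t_j}})<c_2qt_j\big\}.
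\]
The next lemma shows that past activity leaves a reserve of mass on most
scales.

\begin{lemma}\label{reserve}
For suitable $c_2,c_3$ there is $j_0=j_0(\varphi)$ such that, for every $s$ and
every set $J\subset\{j\ge j_0:t_j\le s\}$,
\[
\PP\big(s\text{ is regular and }D_j\text{ occurs for all }j\in J\big)
\le e^{-c_3q|J|/\gamma}.
\]
\end{lemma}

\proof Let $r\in[s-t_j,s+t_j)$, and consider a walk that is at $x$ at time $r$.
Let $h_j(r,x)$ be the probability that it is outside $K'$ at all integer times
in $(r,s]$ and lies in $B_{\sqrt{t_j}}$ at time $s+t_j$. Put
\[
u^j_r(x)=\frac1{2\gamma t_j}\,e^{(r-s-t_j)/t_j}h_j(r,x)
\]
for these $r$, and $u_r^j=0$ otherwise. Let $u=\sum_{j\in J}u^j$. Between
integer times,
\[
\frac\gamma2u^2\le\gamma\sum_iu^i\sum_{j\ge i}u^j\le\sum_i\frac{u^i}{t_i}
=(\partial_r+\Delta)u .
\]
By (\ref{ito}), $Z_r$ becomes a positive supermartingale once its jumps at
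integer times are divided out. Since $u_r$ vanishes for $r<0$ and for large
$r$,
\begin{equation}\label{jumps}
\EE\exp\sum_k\langle w_k,u_k-u_{k-}\rangle\le1 .
\end{equation}
The function $u^j$ has a non-negative jump at $s-t_j$. Its jump at an integer
$k\in(s-t_j,s]$ is $1_{K'}u_k^j$, and its jump at $s+t_j$ is
$-1_{B_{\sqrt{t_j}}}/(2\gamma t_j)$.

For $j\ge j_0(\varphi)$ we have $h_j(k,x)\ge c\,e(x)$ for $x\in K'$ and
$k\in(s-t_j,s]$, with $c$ absolute. To see this, approximate the event defining
$e(x)$ by one that involves a bounded time interval, and apply the central
limit theorem to the rest of the path.

Therefore, if $s$ is regular and $D_j$ occurs, the contribution of $u^j$ to the
sum in (\ref{jumps}) is at least $(c'-c_2/2)q/\gamma$, with $c'>0$ absolute.
Take $c_2=c'$ and $c_3=c'/2$, and apply Markov's inequality. \qed

\begin{lemma}\label{induct}
There are an absolute constant $C_1$ and a number
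$\eta=\eta(v,\beta_0,\delta,\varphi)>0$ such that the system is persistent
whenever $\beta\ge\beta_0$, $q\ge C_1\gamma$, and

(a) $\PP_w(w_1\ge\varphi)\ge1-\eta$ if $w\ge\varphi$;

(b) $\PP_w(w_t\ge\varphi)\ge1-\eta$ if $\max_Kw\ge\delta$ and $1\le t\le2$.
\end{lemma}

\proof Define $\eps$ by $24\eps=16^{-4}$. Choose $C_1$ so that $e^{-c_3C_1}$
and $e^{-c_1c_2C_1/2}$ are at most $\eps$. Increase $j_0$ so that
$t_{j_0}\ge t_*$ and $C'/\sqrt{t_{j_0}}\le c_2q/2$. Let $\eta\le\eps$. We show
by induction on $N$ that
\begin{equation}\label{claim}
\PP_w(N\text{ is not regular})\le\eps\qquad\text{for all }w\ge\varphi .
\end{equation}
The time $0$ is always regular. When $w\ge\varphi$, every regular time is
active.

The regular times are the times at which the sum
$\sum_{k=1}^s(2\cdot1_{\{k\text{ active}\}}-1)$ equals its running maximum. For
$s<N$, let $E_s$ be the event that $s$ is the last regular time in $[0,N]$. On
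$E_s$, fewer than half of the integers in $(s,k]$ are active, for each
$k\in(s,N]$. In particular $s+1$ is not active, so $\PP(E_s)\le\eta$ by (a).

For a second bound on $\PP(E_s)$, consider the indices $j\ge j_0$ with
$t_{j+1}\le\min(s,N-s)$. Let $l$ be their number. Let $F_j$ be the event that
fewer than half of the integers in $(s,s+t_{j+1}]$ are active. We claim that
\begin{equation}\label{step}
\PP(F_j|\mathcal F_{s+t_j})\le6\eps\qquad\text{on }D_j^c .
\end{equation}
Indeed, by Lemma~\ref{restart} and (b), except with probability $2\eps$ there
is an active integer in $(s+t_j,\,s+2t_j+2]$. Let $k_0$ be the first one. Then
$k_0\le s+t_{j+1}/4$, so $F_j$ requires more than $t_{j+1}/4$ inactive integers
in $(k_0,s+t_{j+1}]$. By the strong Markov property and the induction
hypothesis, each of these integers is inactive with probability at most $\eps$.
Markov's inequality bounds the probability of so many by $4\eps$, and
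(\ref{step}) follows.

On $E_s$ all the $F_j$ occur. So either at least $l/2$ of the events $D_j$
occur, or at least $l/2$ of the events $D_j^c\cap F_j$ do. The event
$D_j^c\cap F_j$ belongs to $\mathcal F_{s+t_{j+1}}$. Thus Lemma~\ref{reserve}
and (\ref{step}) give
\[
\PP(E_s)\le2\cdot2^l(6\eps)^{l/2}=2\cdot16^{-2l}\le C(j_0)\min(s,N-s)^{-2}.
\]
Combining the two bounds,
\[
\sum_{s<N}\PP(E_s)\le\eta+2\sum_{i\ge1}\min\big(\eta,C(j_0)i^{-2}\big).
\]
This is at most $\eps$ for a small $\eta$ that does not depend on $N$. This
proves (\ref{claim}).

By (\ref{dual}) and (\ref{claim}), for $x\in K'$ and all integers $N$,
\[
\PP_x(n_N(K')>0)\ge\EE_\varphi w_N(x)\ge(1-\eps)\varphi(x).
\]
A particle can move between any two given sites in any time $t\in[1,2]$ with
probability bounded below. Persistence now follows by monotonicity. \qed
\medskip

Let $\ca(K)=\sum_{x\in K}\PP_x(X\text{ avoids }K\text{ from its first jump on})$
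be the capacity of the source. The capacity of $B_R$ is of order $R$.

\begin{theorem}\label{three}
Let $d=3$. The system is persistent in each of the following cases.

(1) $\beta>\bc$ and $0<\gamma<\gamma_0$, for some $\gamma_0=\gamma_0(v,\beta)>0$.

(2) $\ca(K)\ge C_2\gamma$ and $\beta\ge\beta_1$, for an absolute constant $C_2$
and some $\beta_1=\beta_1(v,\gamma)<\infty$.

In both cases there is a non-trivial stationary distribution, and the solution
of (\ref{sde}) with any $w_0\not\equiv0$ survives forever with positive
probability.
\end{theorem}

\proof (1) Take $\beta_0=\beta$ and a small $\delta$. In a large ball
$K'\supset K$, the principal Dirichlet eigenvalue $\lambda$ of $\Delta+\beta v$
is positive. Let $\varphi$ be a small multiple of the positive eigenfunction,
extended by zero. Let $\bar w$ solve (\ref{sde}) with $\gamma=0$ and
$\bar w_0=w$.

If $\varphi$ is small enough, then $e^{\lambda t/2}\varphi$ is a subsolution
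for $t\le1$. So $\bar w_1\ge e^{\lambda/2}\varphi$ when $w\ge\varphi$. For
small $\varphi$ we also have $\bar w_t\ge P_tw\ge2\varphi$ when
$\max_Kw\ge\delta$ and $1\le t\le2$. The Duhamel formula and Gronwall's
inequality give
\[
\sup_x\EE|w_t(x)-\bar w_t(x)|\le C\sqrt\gamma,\qquad t\le2,
\]
uniformly in $w$. Hence all the assumptions of Lemma~\ref{induct} hold for
small $\gamma$.

(2) Take $\delta=1/2$, $\beta_0=3\bc$ and $\varphi=\frac121_K$. Requiring the
first jump to occur before time one shows that
$q\ge\frac12(1-e^{-1})\ca(K)$. So $q\ge C_1\gamma$ if $C_2=4C_1$. If
$w(x)\ge1/2$, then by duality
\[
\EE_w(1-w_t(y))\le\EE_y2^{-n_t(x)}.
\]
Thus (a) and (b) will hold for large $\beta$ once we show that, for $y\in K$,
$x\in\Z^3$, $N\ge1$ and $\theta\in(0,2)$,
\begin{equation}\label{many}
\PP_y(n_t(x)\ge N\text{ for all }t\in[\theta,2])\to1\qquad\text{as }\beta\to\infty .
\end{equation}
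While $1\le n_t(y)\le N+1$, this number increases at rate at least
$\beta v(y)$ and decreases at a rate bounded independently of $\beta$. So with
probability tending to one it reaches $N+1$ before time $\theta$ and does not
then fall below $N$ before time~$2$. This proves (\ref{many}) for $x=y$.

Suppose that (\ref{many}) holds at a site for all $N$ and $\theta$. Then, with
high probability, each neighbor of that site receives particles at an
arbitrarily large rate during $[\theta/2,2]$, and the same argument applies to
the neighbor. Hence (\ref{many}) holds for all $x$.

The final statements follow from Lemma~\ref{stat} and (\ref{transfer}). \qed

\section{The critical case}\label{critical}

For a finite configuration $n$, let $h(n)$ be the probability that the total
number of births is finite. Let $S(x)=1-h(\delta_x)$ be the probability of
infinitely many births starting from one particle at $x$. Put
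\[
\bc(\gamma)=\inf\{\beta:S\not\equiv0\},\qquad\Theta=\ca(K)\max_KS .
\]
A particle must hit $K$ before it can branch, so
\begin{equation}\label{Sdecay}
S(x)\le(1+o(1))\,\Theta\,G(x)\qquad\text{as }|x|\to\infty .
\end{equation}

\begin{lemma}\label{mu}
If $S\not\equiv0$, then (\ref{sde}) has a stationary distribution $\mu$ with
mean $S$ such that $\mu(w\equiv0)=\mu(w\equiv1)=0$.
\end{lemma}

\proof The martingale $h(n_t)$ converges to the indicator of the event that
there are finitely many births. On that event $n_t(\Z^3)$ is eventually
constant. On its complement $n_t(\Z^3)\to\infty$, because
$h(n)\ge e^{-Cn(\Z^3)}$ by (\ref{nobirth}). Therefore
\[
h(n)=\lim_{\eps\downarrow0}\lim_{t\to\infty}\EE_n(1-\eps)^{n_t(\Z^3)} .
\]
By (\ref{dual}) with $w\equiv\eps$ and the compactness of $[0,1]^{\Z^3}$, there
is a law $\mu$ with $\int(1-w)^nd\mu=h(n)$ for all finite $n$. Its mean is $S$.
It is stationary by (\ref{dual}), since $\EE_nh(n_t)=h(n)$.

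As $h(n_t)\to0$ with positive probability for some initial configuration, we
get $\mu(w\equiv0)\le\inf_nh(n)=0$. Finally, $\mu(w\equiv1)\le\inf_xS(x)=0$.
\qed

\begin{lemma}\label{jump}
There is $c(\gamma)>0$, independent of $v$ and $\beta$, such that either
$S\equiv0$ or $\Theta\ge c(\gamma)$.
\end{lemma}

\proof Suppose that $S\not\equiv0$. Enlarge the ball $B$ and choose $\eta>0$ so
that $\mu(w(B)\ge\eta)\ge0.9$. Let
\[
F_T(w)=\EE_w\exp\Big(-\int_0^Tw_t(B)dt\Big).
\]
In terms of the two-sided stationary process with marginal $\mu$,
\[
\int_0^\infty\!\!\int w(B)F_T(w)\,d\mu\,dT
=\EE\int_0^\infty w_{-T}(B)\,e^{-\int_{-T}^0w_t(B)dt}\,dT\le1 .
\]
Since $F_T$ decreases in $T$, it follows that
\begin{equation}\label{oneT}
\int w(B)F_T(w)\,d\mu\le1/T .
\end{equation}

We now bound the left hand side from below. Let $\tilde n_t$ be the particle
system that starts empty and has immigration at rate $1_B$. Immigration adds
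the term $-w(B)(1-w)^n$ to the generator applied to $(1-w)^n$. So the duality
becomes $F_T(w)=\EE(1-w)^{\tilde n_T}$. The law of $\tilde n_t$ increases to a
stationary law, and Lemma~\ref{profile} applies to its density $m$.

Put $s_j=8^j$, $r_j=4^j$ and $T=s_J$. At the times $T-s_j$, for
$j=J-1,\dots,j_0$, remove from the system all the particles outside $B_{r_j}$.
Let $\xi_j$ be the configuration removed at time $T-s_j$, and let $\xi$ be what
remains after the last removal. By monotonicity, these configurations have
densities at most $m$. Let
\[
u_j(x)=\EE_ww_{s_j}(x)=1-\EE_x(1-w)^{n_{s_j}} .
\]
Subadditivity, applied at each removal time, gives
\begin{equation}\label{split}
F_T(w)\ge\EE\Big(F_{s_{j_0}}(w)\,(1-u_{j_0})^{\xi}
\prod_{j=j_0}^{J-1}(1-u_j)^{\xi_j}\Big).
\end{equation}
Let $w$ have law $\mu$ and be independent of the particles. Put
$\Omega_j=B_{8r_j}\setminus B_{r_j}$. We claim that, for a large fixed $j_0$,
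each of the following events has probability at least $0.9$ for all $J>j_0$.

(i) {\it For all $j$, the configuration $\xi_j$ is supported in $\Omega_j$, and
$u_j\le1/2$ on $\Omega_j$.} At time $T-s_{j+1}$ all the remaining particles lie
in $B_{4r_j}$. Their mean number, and the mean number of births and immigrants
up to the next removal, are polynomial in $r_j$. Each path travels a distance
$4r_j$ in that time with probability at most $Ce^{-c\sqrt{r_j}}$. Next, a
particle from $x\in\Omega_j$ does not branch unless it travels a distance
$r_j/2$. Hence
\[
\max_{\Omega_j}u_j\le Ce^{-c\sqrt{r_j}}+Cs_j^{-3/2}w(B_{9r_j}).
\]
By (\ref{Sdecay}), the mean of the right hand side is $O(r_j^{-1/4})$. So the
probabilities of both kinds of failure are summable in $j$.

(ii) {\it We have
$\sum_j\sum_{x\in\Omega_j}\xi_j(x)u_j(x)\le10C_\gamma\Theta J$, where
$C_\gamma$ depends only on $\gamma$.} By stationarity, the mean of $u_j$ is
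$S$. So the inner sum has mean at most $\sum_{\Omega_j}mS$. For large $j$ this
is at most $C_\gamma\Theta$, by Lemma~\ref{profile} and (\ref{Sdecay}). Now
apply Markov's inequality.

(iii) {\it The product of the first two factors in (\ref{split}) exceeds a
positive constant independent of $J$.} The first factor is at least
$e^{-|B|s_{j_0}}$. The configuration $\xi$ lies in a fixed ball and has bounded
mean. Also, $u_{j_0}<1$ almost surely, because $w\not\equiv1$.

These three events and the event $w(B)\ge\eta$ occur together with probability
at least $0.6$. Using $1-u\ge e^{-2u}$ for $0\le u\le1/2$, we obtain from
(\ref{oneT}) and (\ref{split}) that
\[
c\,e^{-20C_\gamma\Theta J}\le8^{-J}\qquad\text{for all }J>j_0 .
\]
Hence $\Theta\ge\ln8/(20C_\gamma)$. \qed

\begin{theorem}\label{crit}
Let $d=3$. Then $\bc(\gamma)>\bc$ for every $\gamma>0$, and
$\bc(\gamma)\to\bc$ as $\gamma\downarrow0$. Whenever $\bc(\gamma)$ is finite,
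the transition is discontinuous: $S\equiv0$ for $\beta<\bc(\gamma)$, while
\[
\max_KS\ge c(\gamma)/\ca(K)\qquad\text{at }\ \beta=\bc(\gamma).
\]
\end{theorem}

\proof By (\ref{nobirth}), $\EE_xe^{-Y_t}\le\EE_xh(n_t)=1-S(x)$. If there are
finitely many births, then $Y_t\to0$ by transience. Hence
\[
1-S(x)=\sup_t\EE_xe^{-Y_t}.
\]
For fixed $t$ the expectation is continuous in $\beta$. So $\max_KS$ is upper
semicontinuous in $\beta$, and Lemma~\ref{jump} gives the bound at
$\bc(\gamma)$.

If $\beta\le\bc$, then $(\Delta+\beta v)Gf\le0$ by (\ref{BS}). So
$\langle n_t,Gf\rangle$ is a non-negative supermartingale, and it converges.
Each birth raises it by at least $\min_KGf>0$, so $S\equiv0$. Since
$S\not\equiv0$ at $\bc(\gamma)$ when the latter is finite, we get
$\bc(\gamma)>\bc$.

Finally, a system with finitely many births eventually leaves every bounded
set. So persistence implies $S\not\equiv0$, and Theorem~\ref{three} shows that
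$\bc(\gamma)\to\bc$. \qed
\medskip

\noindent{\bf Remark.} We have not shown that persistence begins exactly at
$\bc(\gamma)$. By Theorems~\ref{three} and~\ref{crit}, its threshold is at
least $\bc(\gamma)$ and has the same limit $\bc$ as $\gamma\downarrow0$.

\section{Appendix}

\noindent{\it Proof of Lemma~\ref{test}.} Fix $R>C_0$. Let $a\in[1,2]$, and let
$\Lambda:(0,R)\to[0,1]$ have positive integral. Consider
\begin{equation}\label{ode}
z\Phi''+(1-az)\Phi'=2\Lambda\Phi,\qquad\Phi(R)=\Phi_\infty,\quad\Phi'(R)=0 .
\end{equation}
We put $\Lambda=0$ and $\Phi=\Phi_\infty$ for $z\ge R$. The problem is
equivalent to
\[
\Phi(z)=\Phi_\infty+\int_z^Rk(z,y)\Lambda(y)\Phi(y)dy,\qquad
k(z,y)=2\int_z^ye^{-a(y-u)}\frac{du}u\le2\ln\frac Rz .
\]
For $j\ge1$, the $j$-th term of the Neumann series is at most
$\Phi_\infty(2R)^j\ln(R/z)/(j-1)!$. So there is a positive non-increasing
solution, and
\[
-z\Phi'(z)=2e^{az}\int_z^Re^{-ay}\Lambda\Phi\,dy .
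\]
We choose $\Phi_\infty>0$ so that $-z\Phi'\to1$ as $z\downarrow0$. By dominated
convergence, $\Phi_\infty$ and $\int\Lambda\Phi\,dz$ depend continuously on $a$
and $\Lambda$, where $\Lambda$ varies under pointwise convergence.

For $a=1$ and $\Lambda=1_{(0,R)}$, integrating (\ref{ode}) over $(0,R)$ gives
\[
\int_0^R\Phi\,dz=1-R\Phi_\infty .
\]
Since $R>C_0$, inequality (\ref{margin}) holds in this case. By continuity it
also holds for some $a>1$ and some smooth $\Lambda$ with compact support in
$(0,R)$. We fix these. Near zero $-z\Phi'=e^{az}$, so
$\Phi(z)=-\ln z+\Phi_1(z)$ with $\Phi_1$ smooth on $[0,\infty)$.

Let $b$ be a large absolute constant. Choose $b_1$ so that
$\Phi_1(0)+b_1=\ln(R_0^2+b+\frac12)$, and put $\mathcal L=\ln(t+\rho)-b_1$. For
large $t$, the function $H=\Phi/\mathcal L$ is positive and decreasing in
$\rho$. For fixed $\rho$,
\[
\Phi(\rho/t)-\mathcal L\to\ln(R_0^2+b+\tfrac12)-\ln\rho\qquad\text{as }t\to\infty .
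\]
Taking $\rho=R_0^2+b$ and $\rho=R_0^2+b+1$, we see that for large $t$ we have
$H>1$ on $B$ and $H<1$ outside $B$.

It remains to prove (\ref{super}). Let
$\mathcal D=\partial_t+\partial_\rho\rho\,\partial_\rho$. By Taylor's formula,
\[
(\partial_t+\Delta)H\le\mathcal DH+\mathcal R,\qquad
\mathcal R=-b\,\partial_\rho^2H
+C\sup_{[\rho/2,\,2\rho]}\sum_{k=2}^4\rho^{k-2}|\partial_\rho^kH| ,
\]
with $C$ absolute. For large $t$,
\[
\mathcal D\frac1{\mathcal L}=-\frac1{(t+\rho)\mathcal L^2}
-\frac t{(t+\rho)^2\mathcal L^2}+\frac{2\rho}{(t+\rho)^2\mathcal L^3}
\le-\frac1{2(t+\rho)\mathcal L^2}.
\]
Using (\ref{ode}), we therefore get
\[
\mathcal DH\le\frac{2\Lambda\Phi-(a-1)z|\Phi'|}{t\mathcal L}
+\frac{2z|\Phi'|}{(t+\rho)\mathcal L^2}-\frac\Phi{2(t+\rho)\mathcal L^2}
\le\frac{2\Lambda H}t-\frac{\Phi_\infty}{2(t+\rho)\mathcal L^2}.
\]
If $\rho\ge t^{3/4}$, then $\mathcal R=O(\rho^{-2})$, and this is absorbed by
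the last term. If $\rho\le2t^{3/4}$, then for $k=2,3,4$
\[
\partial_\rho^kH=(1+o(1))\frac{(-1)^k(k-1)!}{\rho^k\ln t}
\]
uniformly as $t\to\infty$. So $\mathcal R\le0$ for $\rho\le t^{3/4}$ and large
$t$, provided that $b$ was chosen large enough. \qed
\bigskip

\noindent{\it Proof of Lemma~\ref{sharp}.} Let $\theta=\eps/10$, and let
$x_1,\dots,x_N$ be the starting points. Let $E_{ij}$ be the event that the
walks $i$ and $j$ collide during $[\theta s,s]$. We have
$\int_0^sp_{2u}(0)du\sim\ln t/(2\pi)$. Counting collisions as in the proof of
Lemma~\ref{pair}, we get
\[
\sum_{i<j}\PP(E_{ij})\ge(1-o(1))\frac\pi{\ln t}
\int_{\theta s}^s\sum_{i\ne j}p_{2u}(x_i-x_j)\,du .
\]
Choose $L$ so large that, at each time $u\le s$, each walk lies in the
concentric square of side $(1+\theta)\ell$ with probability at least
$1-\theta$. By the Cauchy--Schwarz inequality,
\[
\sum_{i,j}p_{2u}(x_i-x_j)=\sum_y\Big(\sum_ip_u(y-x_i)\Big)^2
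\ge(1-o(1))\frac{(1-\theta)^2N^2}{(1+\theta)^2\ell^2}.
\]
The terms with $i=j$ contribute at most $C_\theta N$ to the time integral.
Hence
\[
\sum_{i<j}\PP(E_{ij})\ge\frac st
\Big((1-5\theta-o(1))\frac{N^2}{N_*}-\frac{\pi C_\theta}DN\Big).
\]
We take $D\ge\pi C_\theta/\eps$. Since $s/t=D/\ln t$, the Bonferroni inequality
reduces the lemma to showing that two kinds of error are $o(1/\ln t)$.

First, the probability that some walk moves farther than $r$ is at most
$CN\exp(-c\sqrt{\ln t})$.

Second, consider the intersections of the events $E_{ij}$. Let $\chi(y)$ be the
probability that two walks started at $0$ and $y$ meet by time $s$. The sum
$\sum_y\chi(y)$ is the mean range of a walk at time $2s$, which is
$O(s/\ln s)$. Since $p_u\le C/(\theta s)$ for $u\ge\theta s$, we get
$\PP(E_{ij})=O(1/\ln t)$.

Take two distinct pairs $\{i,j\}$ and $\{k,l\}$, with $l\notin\{i,j\}$. Let
$\tau$ be the first collision time of $i$ and $j$ after $\theta s$. Walk $l$ is
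independent of $\tau$ and of the other walks. So the same bound shows that,
given $\tau\le s$, the walks $k$ and $l$ meet during $[\tau,s]$ with
probability $O(1/\ln t)$. Exchanging the roles of the two pairs, we obtain
$\PP(E_{ij}\cap E_{kl})=O(1/\ln^2t)$. \qed

\begin{thebibliography}{99}

\bibitem{AN} Aizenman M., Newman C. M., {\it Discontinuity of the percolation
density in one dimensional $1/|x-y|^2$ percolation models}, Comm. Math. Phys.
107 (1986), 611--647.

\bibitem{ABY} Albeverio S., Bogachev L., Yarovaya E., {\it Asymptotics of
branching symmetric random walk on the lattice with a single source}, C. R.
Acad. Sci. Paris S\'er. I Math. 326 (1998), 975--980.

\bibitem{AS} Athreya S., Swart J., {\it Branching-coalescing particle systems},
Probab. Theory Related Fields 131 (2005), 376--414.

\bibitem{BH} Barato A., Hinrichsen H., {\it Boundary-induced nonequilibrium
phase transition into an absorbing state}, Phys. Rev. Lett. 100 (2008), 165701.

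\bibitem{Ba} Barton N., {\it The probability of establishment of an
advantageous mutant in a subdivided population}, Genet. Res. 50 (1987), 35--40.

\bibitem{BKM} Bauer M., Krapivsky P., Mallick K., {\it Random walk through a
fertile site}, Phys. Rev. E 103 (2021), 022114.

\bibitem{BK} van den Berg J., Kesten H., {\it Asymptotic density in a
coalescing random walk model}, Ann. Probab. 28 (2000), 303--352.

\bibitem{BG} Bramson M., Griffeath D., {\it Asymptotics for interacting
particle systems on $Z^d$}, Z. Wahrsch. Verw. Gebiete 53 (1980), 183--196.

\bibitem{Bu} Bulinskaya E., {\it Spread of a catalytic branching random walk on
a multidimensional lattice}, Stochastic Process. Appl. 128 (2018), 2325--2340.

\bibitem{CRL} Cheng Z., Redner S., Leyvraz F., {\it Coagulation with a steady
point monomer source}, Phys. Rev. Lett. 62 (1989), 2321--2324.

\bibitem{Ko} Koralov L., {\it Branching diffusion in inhomogeneous media},
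Asymptot. Anal. 81 (2013), 357--377.

\bibitem{KM} Koralov L., Molchanov S., {\it Structure of population inside
propagating front}, J. Math. Sci. 189 (2013), 637--658.

\bibitem{LL} Lawler G., Limic V., {\it Random Walk: A Modern Introduction},
Cambridge University Press, 2010.

\bibitem{MS} Mailler C., Schapira B., {\it A localisation phase transition for
the catalytic branching random walk}, arXiv:2412.11842.

\bibitem{MSV} Marchetti D., Sidoravicius V., Vares M. E., {\it Oriented
percolation in one-dimensional $1/|x-y|^2$ percolation models}, J. Stat. Phys.
139 (2010), 941--959.

\bibitem{Na} Nagylaki T., {\it Conditions for the existence of clines},
Genetics 80 (1975), 595--615.

\bibitem{NS} Newman C. M., Schulman L. S., {\it One dimensional $1/|j-i|^s$
percolation models: the existence of a transition for $s\le2$}, Comm. Math.
Phys. 104 (1986), 547--571.

\bibitem{SS} Shiga T., Shimizu A., {\it Infinite dimensional stochastic
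differential equations and their applications}, J. Math. Kyoto Univ. 20 (1980),
395--416.

\bibitem{SU} Shiga T., Uchiyama K., {\it Stationary states and their stability
of the stepping stone model involving mutation and selection}, Probab. Theory
Related Fields 73 (1986), 87--117.

\end{thebibliography}
\end{document}
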